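\documentclass[a4paper]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\ex}{\mathrm{ex}}
\newcommand{\tw}{\mathsf{tw}}
\newcommand{\sep}{\mathrm{sep}}

\title{Large Independent Sets in Triangle-Free Planar Graphs:\\ An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dvo\v{r}\'ak and Mnich proved that one can decide in time $2^{O(\sqrt{k})}n$ whether a triangle-free planar graph on $n$ vertices has an independent set of size at least $(n+k)/3$.
Their proof rests on the precoloring theorem behind the solution of Havel's problem, and on the theory of bounded expansion.
We give an elementary proof that needs neither, and uses no coloring theorem at all.
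It shows by induction that the tree-width of such a graph $G$ drops below $20$ after deleting at most $210(3\alpha(G)-n)$ vertices.
The same induction recovers their bound $\alpha(G)\ge n/(3-\varepsilon)$ for graphs without separating $4$-cycles.
\end{abstract}

\noindent
\textbf{AMS subject classifications:} 05C10, 05C69, 68Q25.

\section{Introduction}
\label{sec:intro}
Gr\"otzsch~\cite{Grotzsch} showed that three colors suffice for planar graphs without triangles, so the independence number $\alpha(G)$ of such a graph on $n$ vertices is at least $n/3$.
Steinberg and Tovey~\cite{ST} raised this to $(n+1)/3$, a value attained by an infinite family of Jones~\cite{Jones}.
It is natural to ask how hard it is to tell whether a given graph beats the bound by a prescribed amount.
Dvo\v{r}\'ak and Mnich answered this question as follows.

\begin{theorem}[\cite{DM}]
\label{thm:algo}
Given a triangle-free planar graph $G$ on $n$ vertices and an integer $k\ge0$, one can decide in time $2^{O(\sqrt{k})}n$ whether $\alpha(G)\ge(n+k)/3$.
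\end{theorem}

Their algorithm answers ``yes'' when the tree-width is large, and runs dynamic programming otherwise.
All the difficulty lies in justifying the first answer, that is, in the next theorem, which we state with an explicit constant.

\begin{theorem}[\cite{DM}, with an unspecified constant]
\label{thm:tw}
If a triangle-free planar graph $G$ on $n$ vertices has tree-width at least $t\ge0$, then $\alpha(G)\ge\frac{n+ct^2}{3}$, where $c=2000^{-2}$.
\end{theorem}

The proof in~\cite{DM} uses bounded expansion to find many vertices that are far apart.
It then makes their neighborhoods monochromatic in a $3$-coloring, by a theorem of Dvo\v{r}\'ak, Kr\'al' and Thomas~\cite{DKT}.
That theorem comes from their solution of Havel's problem, and depends in turn on earlier papers of a long series.

In this paper we work with independent sets directly.
Theorem~\ref{thm:tw} follows in a few lines from the grid theorem and the following statement.
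Its proof needs only Euler's formula and basic facts about plane drawings and tree-width.

\begin{theorem}
\label{thm:del}
Every triangle-free planar graph $G$ on $n$ vertices has a set $Z$ of at most $210(3\alpha(G)-n)$ vertices such that $G-Z$ has tree-width at most $19$.
\end{theorem}

The method also gives the other result announced in~\cite{DM}, which applies in particular to planar graphs of girth at least five.

\begin{theorem}[\cite{DM}]
\label{thm:nosep}
For some $\varepsilon>0$, every triangle-free plane graph $G$ on $n$ vertices with no separating $4$-cycle satisfies $\alpha(G)\ge n/(3-\varepsilon)$.
\end{theorem}

\subsection{Organization and proof outline}
Section~\ref{sec:tw} lists the results on tree-width that we quote.
In Section~\ref{sec:slack} we define an integer $\sigma(G)$, the slack, which turns out to lie between $0$ and $7(3\alpha(G)-n)$.
We simplify $G$ in two ways.
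A \emph{reduction} touches at most ten vertices and strictly lowers the slack.
A \emph{split} divides $G$ along a very small cut, and costs nothing in tree-width.
Sections~\ref{sec:cuts}--\ref{sec:three} show that a graph admitting neither operation has maximum degree at most three.
Such a graph is so sparse that its order is linear in $3\alpha(G)-n$, so we can afford to delete almost all of it.
Section~\ref{sec:proofs} turns this into proofs of Theorems~\ref{thm:algo}--\ref{thm:del}.
Theorem~\ref{thm:nosep}, which they do not need, is proved in Section~\ref{sec:nosep}.

\subsection{Related Work}
The slack is modeled on the inequality $7\alpha(G)\ge 4n-m-1$ for connected triangle-free graphs with $m$ edges.
This is due to Heckman and Thomas~\cite{HT} for maximum degree three, and to L\"owenstein, Pedersen, Rautenbach and Regen~\cite{LPRR} in general.
The inequality falls short of $n/3$ when there are many $4$-faces.
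Our additions are a term for these faces, and the use of strict decreases of the slack to pay for deleted vertices.

The facts about critical edges and $2$-cuts in Section~\ref{sec:cuts} are classical; see Lov\'asz~\cite{Lovasz}.
Cames van Batenburg, Goedgebeur and Joret~\cite{CGJ} use them in a similar way for subcubic graphs.
Dvo\v{r}\'ak, Masa\v{r}\'ik, Mus\'ilek and Pangr\'ac~\cite{DMMP} determined the graphs with $\alpha(G)=(n+1)/3$ by local reductions and discharging.
The operation in Lemma~\ref{lem:open} is one of their reductions.
The crossing-paths and innermost-cycle arguments of Section~\ref{sec:four} appear there too, and are familiar from proofs of Gr\"otzsch's theorem.
We prove everything that we take from these sources.

Dvo\v{r}\'ak and Venters~\cite{DV} obtained a linear kernel and a structure theorem, which implies Theorem~\ref{thm:del} with unspecified constants.
Their argument also relies on precoloring extension.

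\subsection{Preliminaries}
Graphs are finite and simple.
We write $|G|$ for the number of vertices of $G$, $d(v)$ for the degree of $v$, and $N[v]$ for the set consisting of $v$ and its neighbors.
A \emph{cut} is a set of vertices whose removal leaves at least two components.
A graph is \emph{smaller} than $G$ if it has fewer vertices, or equally many vertices and fewer edges; all inductions use this order.

A \emph{$4$-face} of a plane graph is a face whose boundary is a cycle of length four.
A cycle is \emph{separating} if there are vertices on both sides of it.
Recall that in a $2$-connected plane graph all faces are bounded by cycles, and a vertex $v$ lies on exactly $d(v)$ faces.

\section{Treewidth of Planar Graphs}
\label{sec:tw}
The tree-width $\tw(G)$ is at most $|G|-1$ and does not increase under taking minors.
Gluing two graphs along a clique does not raise the larger of their tree-widths, and the $20\times20$ grid has tree-width $20$.
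Besides these standard facts, we quote two results.

\begin{proposition}[Robertson, Seymour and Thomas~\cite{RST}]
\label{prop:grid}
For every integer $g\ge1$, a planar graph with no $g\times g$ grid minor has tree-width at most $6g-5$.
\end{proposition}

\begin{proposition}[Bodlaender et al.~\cite{BDDFLP}]
\label{prop:approx}
Given a graph $G$ and an integer $p\ge1$, in time $2^{O(p)}|G|$ one can either certify that $\tw(G)>p$, or find a tree decomposition of width at most $5p+4$.
\end{proposition}

In the second case, textbook dynamic programming~\cite[Chapter~7]{book} computes $\alpha(G)$ in time $2^{O(p)}|G|$.

\section{Slack, Reductions and Splits}
\label{sec:slack}
Let $G$ be a triangle-free plane graph.
Let $q(G)$ be its number of $4$-faces, and let $\beta(G)$ be its cycle rank, that is, $|E(G)|-|G|$ plus the number of components.
The \emph{excess} and the \emph{slack} of $G$ are
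\[
  \ex(G)=3\alpha(G)-|G|
  \qquad\text{and}\qquad
  \sigma(G)=21\alpha(G)-9|G|+3\beta(G)-q(G).
\]
Both are $0$ for the empty graph, and $\sigma(C_5)=0$.

Deleting an edge of a cycle lowers $\beta$ by one and destroys at most two $4$-faces, so it strictly lowers $3\beta-q$.
Deleting a bridge or an isolated vertex keeps $\beta$ and destroys no $4$-face.
Hence $3\beta-q$ never increases when we pass to a subgraph.

\begin{lemma}
\label{lem:euler}
If $G$ is nonempty and connected, then $\sigma(G)<7\,\ex(G)$.
If it also contains a cycle, then $\sigma(G)\le7\,\ex(G)-7$, with equality only if all faces have length four or five.
\end{lemma}
\begin{proof}
We have $\sigma=7\,\ex-2|G|+3\beta-q$, which settles the case of a tree.
Otherwise $G$ has $\beta+1$ faces and $\beta+|G|-1$ edges.
Summing the face lengths gives $2(\beta+|G|-1)\ge5(\beta+1)-q$, that is, $3\beta-q\le2|G|-7$.
\end{proof}

A \emph{reduction} of $G$ is a possibly empty triangle-free plane graph $G'$ with
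\[
  \sigma(G')<\sigma(G)\qquad\text{and}\qquad\ex(G')\le\ex(G)+1
\]
that is obtained as follows.
For some set $X$ of at most ten vertices, we may delete vertices of $X$, delete edges incident with $X$, and contract edges with both ends in $X$.
Note that $G'$ is smaller than $G$ and contains $G-X$.

We say that $G$ \emph{splits} into $G_1$ and $G_2$ in either of the following situations.
\begin{enumerate}[label=(S\arabic*)]
\item The graphs $G_1$ and $G_2$ are nonempty induced subgraphs that partition $V(G)$, at most one edge joins them, and $\alpha(G_1)+\alpha(G_2)=\alpha(G)$.
\item The graph $G$ is $2$-connected, and has nonadjacent vertices $a,b$ such that $G-\{a,b\}$ has exactly two components $A$ and $B$.
Here $|A|\ge3$, $|B|\ge2$, and no vertex of $A$ is adjacent to both $a$ and $b$.
The graph $G_1$ arises from $G$ by replacing $B$ with a new $a$--$b$ path of length two, and $G_2$ by replacing $A$ with a new $a$--$b$ path of length three.
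Finally, $\alpha(G_1)+\alpha(G_2)\le\alpha(G)+2$.
\end{enumerate}
In (S2), each new path is drawn along an $a$--$b$ path through the component it replaces.
In both cases $G_1$ and $G_2$ are triangle-free plane graphs smaller than $G$.

\begin{lemma}
\label{lem:split}
If $G$ splits into $G_1$ and $G_2$, then $\sigma(G_1)+\sigma(G_2)\le\sigma(G)$ and $\ex(G_1)+\ex(G_2)\le\ex(G)+1$.
\end{lemma}
\begin{proof}
Every $4$-cycle of $G$ lies in $G_1$ or $G_2$, so $q(G)\le q(G_1)+q(G_2)$.
In (S1), the independence number, the order and the cycle rank are additive.
In (S2), their sums over $G_1$ and $G_2$ exceed their values for $G$ by at most $2$, by exactly $5$, and by exactly $1$, respectively.
The claims follow, as $21\cdot2-9\cdot5+3=0$ and $3\cdot2-5=1$.
\end{proof}

A nonempty triangle-free plane graph is \emph{prime} if it has no reduction and does not split.

\section{Critical Edges and Small Cuts}
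\label{sec:cuts}
An edge $e$ of a graph $G$ is \emph{critical} if $\alpha(G-e)>\alpha(G)$.
Equivalently, $e$ has a \emph{witness}: a set of $\alpha(G)+1$ vertices that induces $e$ and no other edge.

\begin{lemma}
\label{lem:witness}
If $vaxb$ is a $4$-cycle in a graph, then every witness $J$ of $ax$ contains a neighbor of $v$ other than $a$ and $b$.
In particular, if $d(v)=2$, then $ax$ is not critical.
\end{lemma}
\begin{proof}
Neither $v$ nor $b$ belongs to $J$.
If the claim failed, then $J-a+v$ would be an independent set larger than the independence number.
\end{proof}

\textbf{From here until the end of Section~\ref{sec:three}, $G$ is a prime graph.}

\begin{lemma}
\label{lem:cuts}
The graph $G$ is $2$-connected and all its edges are critical.
If $\{a,b\}$ is a cut, then $a$ and $b$ are nonadjacent, and $G-\{a,b\}$ has exactly two components.
One of these consists of at most two vertices, each of degree two in $G$.
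\end{lemma}
\begin{proof}
By (S1), $G$ is connected and its bridges are critical.
Deleting any other noncritical edge would be a reduction.
Moreover, $\alpha(G-S)=\alpha(G)$ whenever $|S|\le2$, since otherwise deleting $S$ would lower the slack by at least $21-18$ and be a reduction.
Taking $S=N[v]$ shows that no vertex $v$ has degree less than two.

Let $S$ be an inclusion-minimal cut with $|S|\le2$, and let $a\in S$.
Then $\alpha(G)$ is the sum of $\alpha(D)$ over the components $D$ of $G-S$.
Say that $D$ \emph{blocks} a set $T\subseteq S$ if every maximum independent set of $D$ contains a neighbor of a vertex of $T$.
Each vertex of $S$ is blocked by some component, as otherwise we could add it to a maximum independent set of $G-S$.
Let $B$ block $a$.
Let $A$ be any other component, let $a'$ be any neighbor of $a$ in $A$, and let $J$ be a witness of $aa'$.

The set $J$ meets each component in an independent set, and $|J\cap B|<\alpha(B)$.
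As $|J|=\alpha(G)+1$, it follows that $S$ has a second vertex $b$, that $b\in J$, and that $|J\cap D|=\alpha(D)$ for all $D\ne B$.
Thus $G$ is $2$-connected, $b$ is adjacent to neither $a$ nor $a'$, the component $A$ does not block $b$, and no component other than $A$ and $B$ blocks $S$.
On the other hand, $A$ blocks $S$, or else we could replace $J\cap A$ to obtain an independent set of size $|J|$.
Since $A$ was arbitrary, there is no third component, and hence $B$ blocks $b$.

Form $G_1$ and $G_2$ as in (S2).
An independent set of $G_1$ with two vertices on the new path contains $a$ and $b$, so $\alpha(G_1)\le\alpha(A)+1$.
An independent set of $G_2$ has at most two vertices on the new path, and if it has two, then it contains $a$ or $b$.
So $\alpha(G_2)\le\alpha(B)+1$.
As $G$ does not split, $|A|\le2$ or $|B|=1$.
The vertices of a component with at most two vertices have degree two, because $G$ is triangle-free and has minimum degree at least two.
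\end{proof}

By Lemmas~\ref{lem:witness} and~\ref{lem:cuts}, no vertex of degree two lies on a $4$-cycle of $G$.

To \emph{fold} a vertex $v$ with exactly two neighbors $a,b$ means to contract $va$ and $vb$, and remove parallel edges.
Folding lowers the independence number by at least one.
Indeed, in an independent set of the folded graph we can replace the new vertex by $a$ and $b$ if it is present, and add $v$ if it is not.

\begin{lemma}
\label{lem:long}
Either $G=C_5$, or $G$ arises from a $3$-connected plane graph $H$ by replacing some edges, called \emph{long}, with paths of length three.
The ends of each long edge have degree three, and they have a common neighbor in $G$.
\end{lemma}
\begin{proof}
Let $v$ be a vertex with exactly two neighbors $a,b$.
Then $v$ lies on a $5$-cycle.
Otherwise, folding $v$ would create no triangle and preserve $\beta$ and all $4$-faces, so it would be a reduction.

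Thus $\{a,b\}$ is a cut, and $G-N[v]$ is connected by Lemma~\ref{lem:cuts}.
Put $D=d(a)+d(b)$.
Deleting $N[v]$ lowers $\alpha$ by at least one and $\beta$ by $D-3$.
It destroys at most $D-4$ of the $4$-faces, since the two faces at $v$ are not $4$-faces.
So the slack drops by at least $21-27+3(D-3)-(D-4)=2D-11$, and the excess does not grow.
Hence $D\le5$.

If $G$ is a cycle, it must be $C_5$.
Otherwise, consider a maximal path $P$ of length at least two whose internal vertices have degree two.
Since $D\le5$ for each of them, there are at least two, and the ends $u,u'$ of $P$ have degree three.
These ends form a cut, so they are nonadjacent.
The second component of $G-\{u,u'\}$ contains two neighbors of $u$, and so it has at least three vertices.
Therefore $P$ has length three by Lemma~\ref{lem:cuts}, and it is the only such path between $u$ and $u'$.
The $5$-cycle through $P$ gives a common neighbor of $u$ and $u'$.

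Replacing each such path by an edge thus gives a simple graph $H$ of minimum degree at least three.
A cut of size at most two in $H$ would separate two vertices of degree at least three in $G$, contrary to Lemma~\ref{lem:cuts}.
\end{proof}

\section{Faces of Length Four}
\label{sec:four}
A \emph{corner} is a pair $(v,F)$, where $F$ is a $4$-face of $G$ and $v$ is a vertex of $F$ of degree three.
Its \emph{stem} is the neighbor of $v$ not on $F$.
The corner is \emph{closed} if the two neighbors of $v$ on $F$ are joined by a path of length three, and \emph{open} otherwise.
A vertex is \emph{poor} if it has degree three and lies on at least two $4$-faces.

\begin{lemma}
\label{lem:faces}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item Opposite vertices of a $4$-face lie on no other common face.
\item The stem of a corner $(v,F)$ has degree at least three, and is not adjacent to the vertex opposite to $v$ on $F$.
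\item An edge whose ends both have degree three lies on at most one $4$-face.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Otherwise a closed curve through the two faces would show that these vertices separate the other two vertices of the $4$-face.
Those have degree at least three, contrary to Lemma~\ref{lem:cuts}.

(b) Let $F=vaxb$, let $c$ be the stem, and let $J$ be a witness of $ax$.
By Lemma~\ref{lem:witness} we have $c\in J$, so $c$ is not adjacent to $x$.
Suppose that $d(c)=2$, and let $vczu$ be the path replacing a long edge.
By Lemma~\ref{lem:long} and symmetry, we may assume that $u$ is adjacent to $a$.
Since $u\ne x$ by (a), we have $u\notin J$.
Then $J-c+z$ is a witness of $ax$ that contradicts Lemma~\ref{lem:witness}.

(c) Let the edge $vb$ lie on the $4$-face $F=vaxb$, where $d(v)=d(b)=3$.
By Lemma~\ref{lem:witness}, a witness of $ax$ contains the stems of both $(v,F)$ and $(b,F)$.
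So these stems are nonadjacent, and the other face at $vb$ is not a $4$-face.
\end{proof}

\begin{lemma}
\label{lem:open}
If $(v,F)$ is an open corner with stem $c$, then $c$ is poor, and no neighbor of $c$ other than $v$ is poor.
\end{lemma}
\begin{proof}
Let $F=vaxb$, and let $c$ lie on exactly $j$ of the $4$-faces.
Obtain $G'$ by deleting $c$ and then folding $v$.
Since the corner is open, $G'$ is triangle-free.
It has three fewer vertices and a smaller independence number than $G$, so $\ex(G')\le\ex(G)$.

Deleting $c$ lowers $\beta$ by $d(c)-1$ and destroys $j$ of the $4$-faces.
The contractions turn $F$ into a digon, and preserve the remaining $4$-faces by Lemma~\ref{lem:faces}(a).
Removing one edge of the digon lowers $\beta$ by one and destroys no further $4$-face.
Removing other parallel edges does not increase $3\beta-q$.
Hence
\[
  \sigma(G)-\sigma(G')\ge21-27+3d(c)-(j+1)=3d(c)-j-7 .
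\]
We have $j\le d(c)$ and, by Lemma~\ref{lem:faces}(b), $d(c)\ge3$.
As $G'$ is not a reduction, $d(c)=3$ and $j\ge2$, so $c$ is poor.
In fact $j=2$ by Lemma~\ref{lem:faces}(c), and thus $\sigma(G')\le\sigma(G)$.

Suppose that $w\ne v$ is a poor neighbor of $c$.
It is not on $F$, by Lemma~\ref{lem:faces}(b) and the absence of triangles.
By Lemma~\ref{lem:faces}(c), $w$ lies on a $4$-face that avoids $c$.
So in $G'$, the vertex $w$ has degree two and lies on a $4$-cycle.
By Lemma~\ref{lem:witness}, an edge of this cycle is not critical in $G'$.
Deleting it keeps the excess and lowers the slack, which gives a reduction of $G$.
\end{proof}

\begin{lemma}
\label{lem:closed}
Every corner is closed, and no $4$-face contains two adjacent vertices of degree three.
\end{lemma}
\begin{proof}
The two pairs of opposite vertices of a $4$-face cannot both be joined by paths of length three.
Indeed, by planarity the paths would share an internal vertex, and this creates a triangle.
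So of two corners at adjacent vertices of a $4$-face, at least one is open.
Hence it suffices to prove the first claim.

Suppose that $(v,F)$ is open, with $F=vaxb$ and stem $c$.
As $c$ is poor, the edge $vc$ lies on a $4$-face, say $F'=vcyb$.
The stem of $(c,F')$ is a neighbor of $c$ other than $v$, so it is not poor.
By Lemma~\ref{lem:open}, the corner $(c,F')$ is closed.
Thus there is a $v$--$y$ path of length three, and $(v,F')$ is open.

Now repeat this argument for the open corner $(v,F')$, whose stem is $a$.
By Lemma~\ref{lem:faces}(c), the $4$-face on $va$ that it uses is $F$.
So there is also a $v$--$x$ path of length three.

Since $G$ is triangle-free, the two paths have the form $vapy$ and $vcwx$.
The cycle $vapyb$ avoids $c$ and $x$ (we have $x\ne y$ by Lemma~\ref{lem:faces}(a)).
It separates them, because $F$ and $F'$ lie on different sides of its edge $vb$.
So their common neighbor $w$ is on this cycle.
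But the only neighbors of $x$ on the cycle are $a$ and $b$, and neither is adjacent to $c$.
\end{proof}

\begin{lemma}
\label{lem:free}
If $G\ne C_5$, then some vertex of degree three lies on no $4$-face.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:faces}(b), an end of a long edge is such a vertex.
So assume that $G$ has minimum degree at least three, and that every vertex of degree three lies on a $4$-face.
For a corner $(v,vaxb)$, any $a$--$b$ path of length three forms with $avb$ a $5$-cycle that separates $x$ from the stem.
By Euler's formula $G$ has a vertex of degree three, so by Lemma~\ref{lem:closed} it has a separating $5$-cycle.

Choose such a cycle $K$ with minimal interior, and let $G_K$ be the subgraph drawn in the closed disk it bounds.
As $K$ has no chord, $G_K$ is an induced subgraph.
By Euler's formula it has at most $2|G_K|-5$ edges, and the vertices of $K$ have degree sum at least $11$ in it.
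So the degree sum of the other $|G_K|-5$ vertices is less than $4(|G_K|-5)$, and one of them, $v$, has degree three.

Take a corner $(v,vaxb)$ and an $a$--$b$ path $P$ of length three.
We can choose $P$ in $G_K$, as follows.
If both internal vertices of $P$ are outside $G_K$, then $a$ and $b$ are nonadjacent vertices of $K$, and $K$ contains such a path.
If just one is outside, then its neighbors on $P$ are nonadjacent vertices of $K$, and we replace it by their common neighbor on $K$.
The resulting walk is a path, since $a$ and $b$ are nonadjacent.
Now $P$ and $avb$ form a separating $5$-cycle in $G_K$ through $v$, contrary to the choice of $K$.
\end{proof}

\section{Vertices of Degree Three}
\label{sec:three}
One more count completes the description of prime graphs.

\begin{lemma}
\label{lem:prime}
The graph $G$ has maximum degree at most three and no $4$-face.
Moreover, either $\sigma(G)\ge0$, or $\sigma(G)\ge\sigma(G-X)$ for some nonempty $X\subseteq V(G)$.
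\end{lemma}
\begin{proof}
This holds for $C_5$, so let $H$ be as in Lemma~\ref{lem:long}.
Every triangle of $H$ contains a long edge, and so $4$-faces of $G$ come only from $4$-faces of $H$.
If $H=K_4$, then there are $\ell\ge2$ long edges.
A vertex of $H$ and a suitable internal vertex from each long edge form an independent set, so $\sigma(G)\ge21(1+\ell)-9(4+2\ell)+9\ge0$.

Assume that $H\ne K_4$.
By Lemma~\ref{lem:long}, each long edge lies in a triangle of $H$ whose other edges are not long.
It lies in no second triangle, as its ends have degree three and $H$ is $3$-connected.
Thus long edges and triangles of $H$ correspond bijectively.

Consider any vertex $v$ of degree three, with neighbors $a,b,c$ in $H$.
Put $Y=\{v,a,b,c\}$ and $D=d(a)+d(b)+d(c)$.
Each component of $H-Y$ is adjacent to all of $a,b,c$.
Two components would give a $K_{3,3}$ minor, so there is exactly one.
Let $\ell\le3$ be the number of triangles of $H$ at $v$.
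Then $D-\ell$ edges of $H$ meet $Y$, and exactly $\ell$ long edges have both ends in $Y$.
Let $X\subseteq V(G)$ consist of $Y$ and the $2\ell$ internal vertices of these long edges.

Any independent set of $G-X$ extends by $v$ and by one internal vertex from each of these $\ell$ long edges.
In particular, $\ex(G-X)\le\ex(G)+1$.
Also, $\beta(G-X)=\beta(H-Y)=\beta(G)-(D-\ell-4)$.
Let $j$ be the number of $4$-faces that meet $X$; each of them contains $a$, $b$ or $c$.
We obtain
\begin{equation}
\label{eq:count}
  \sigma(G)-\sigma(G-X)\ge21(1+\ell)-9(4+2\ell)+3(D-\ell-4)-j=3(D-9)-j .
\end{equation}
Since $G$ is prime and $|X|\le10$, we have $3(D-9)-j\le0$ for every choice of $v$.

Call a vertex \emph{free} if it has degree three and lies on no $4$-face.
Free vertices exist by Lemma~\ref{lem:free}, and we claim that all their neighbors in $H$ are free.

First suppose that a free vertex $c$ has a neighbor $v$ in $H$ that has degree three and lies on a $4$-face.
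This face contains the other two neighbors $a,b$ of $v$, and $d(a),d(b)\ge4$ by Lemma~\ref{lem:closed}.
Each of $a$ and $b$ shares a face with $c$, and they share a $4$-face with each other.
Hence $j\le d(a)+d(b)-3$ in \eqref{eq:count}, and $3(D-9)-j\ge2d(a)+2d(b)-15>0$, a contradiction.

Now apply \eqref{eq:count} to a free vertex $v$.
Its neighbors of degree three in $H$ are free, as just shown, so they contribute nothing to $3(D-9)-j$.
A neighbor of degree $d\ge4$ shares two faces with $v$, and so would contribute at least $3(d-3)-(d-2)>0$.
Thus there is no such neighbor, and the claim follows.

As $H$ is connected, all its vertices are free.
This proves the first assertion, and \eqref{eq:count} with $D=9$ and $j=0$ proves the second.
\end{proof}

\section{Proofs}
\label{sec:proofs}
From now on, $G$ is an arbitrary triangle-free plane graph.

\begin{lemma}
\label{lem:nonneg}
We have $\sigma(G)\ge0$.
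If $G$ is nonempty, then $\ex(G)\ge1$.
\end{lemma}
\begin{proof}
The first claim follows by induction, using the definition of a reduction, Lemma~\ref{lem:split}, or Lemma~\ref{lem:prime}.
For the second, apply it and Lemma~\ref{lem:euler} to each component.
\end{proof}

For nonempty $G$, define
\[
  \Phi(G)=2\sigma(G)+\ex(G)-1\ge0 .
\]
A nonempty reduction $G'$ satisfies $\Phi(G')\le\Phi(G)-1$, and a split satisfies $\Phi(G_1)+\Phi(G_2)\le\Phi(G)$.
If $G$ is prime, then $\beta(G)\le|G|/2+1$ by Lemma~\ref{lem:prime}.
Hence $0\le\sigma(G)\le7\,\ex(G)-|G|/2+3$, which gives
\begin{equation}
\label{eq:order}
  |G|\le14\,\ex(G)+6\le14\Phi(G)+20\qquad\text{for prime $G$.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:del}]
We show by induction that every nonempty $G$ has a set $Z$ with $|Z|\le14\Phi(G)$ and $\tw(G-Z)\le19$.
This suffices, since each component satisfies $\Phi\le15\,\ex$ by Lemma~\ref{lem:euler}, and the excess is additive over components.

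If $|G|\le20$, take $Z=\emptyset$.
Otherwise, if $G$ is prime, delete all but $20$ vertices and use \eqref{eq:order}.
If $G$ has a reduction $G'$, with the corresponding set $X$, add $X$ to the vertices of $G-X$ that are deleted from $G'$.
This uses at most $10+14\Phi(G')\le14\Phi(G)$ vertices.

Finally, let $G$ split into $G_1$ and $G_2$, and let $Z_1$ and $Z_2$ be their sets.
In (S1), take $Z=Z_1\cup Z_2$.
In (S2), take the same set, with any new vertex in it replaced by $a$.
If $Z$ meets $\{a,b\}$, then $G-Z$ is a union of subgraphs of $G_1-Z_1$ and $G_2-Z_2$ sharing at most one vertex.
If not, then both new paths survive.
Contracting each of them to an edge $ab$ and gluing along this edge gives a supergraph of $G-Z$.
In all cases $\tw(G-Z)\le19$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tw}]
We may assume that $G$ is nonempty, so $\ex(G)\ge1$.
Take $Z$ from Theorem~\ref{thm:del}, and put $r=\lfloor\sqrt{|Z|}\rfloor+1$.
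A $20r\times20r$ grid minor of $G$ would contain $r^2>|Z|$ disjoint $20\times20$ grid minors.
One of them would avoid $Z$, which is impossible.
By Proposition~\ref{prop:grid},
\[
  t\le\tw(G)\le120r\le120\bigl(\sqrt{210\,\ex(G)}+1\bigr)\le2000\sqrt{3\alpha(G)-n}\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algo}]
Apply Proposition~\ref{prop:approx} with $p=\lceil2000\sqrt{k}\,\rceil+1$.
If $\tw(G)>p$, the answer is ``yes'' by Theorem~\ref{thm:tw}.
Otherwise, compute $\alpha(G)$ from the tree decomposition.
Both steps take time $2^{O(\sqrt{k})}n$.
\end{proof}

\section{Graphs without Separating $4$-Cycles}
\label{sec:nosep}
Let $\sep(G)$ count the separating $4$-cycles of $G$, and put $\mu(G)=|G|-5-15\,\sep(G)$.

\begin{proof}[Proof of Theorem~\ref{thm:nosep}]
We show by induction that $\mu(G)\le C\Phi(G)$ for every nonempty $G$, where $C=10+150\cdot60^3$.
Applied to each component of a graph with no separating $4$-cycle, this gives $n\le(15C+5)\,\ex(G)$, and the theorem follows.

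Suppose that $G$ splits.
The new paths of (S2) lie on no $4$-cycle, so in both cases $\sep(G_1)+\sep(G_2)\le\sep(G)$.
In (S2) this gives $\mu(G)\le\mu(G_1)+\mu(G_2)$.
In (S1) it gives $\mu(G)\le\mu(G_1)+\mu(G_2)+5$, while $\Phi(G)\ge\Phi(G_1)+\Phi(G_2)+1$.
Either way, induction applies.

Suppose next that $G$ does not split, but has a reduction $G'$.
If $G'$ is empty, then $\mu(G)\le5$ and $\Phi(G)\ge2$.
Otherwise it suffices to show that $\mu(G)\le\mu(G')+C$, which is clear if $G'$ can be chosen as a subgraph of $G$.
If it cannot, then $G$ is $2$-connected, because the proof of Lemma~\ref{lem:cuts} uses only splits and subgraphs.
Deleting a vertex of degree $d$ then lowers the slack by at least $-9+3(d-1)-d$, so $G$ has maximum degree at most six.
Hence $G'$ has maximum degree at most $60$, and at most $10\cdot60^3$ of its $4$-cycles are not in $G-X$.
Its other separating $4$-cycles are also separating in $G$, and the bound follows.

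Finally, let $G$ be prime.
If $\Phi(G)\ge1$, then $\mu(G)\le29\Phi(G)$ by \eqref{eq:order}.
If $\Phi(G)=0$, then $\sigma(G)=0$, $\ex(G)=1$ and $|G|\le20$.
By Lemmas~\ref{lem:euler} and~\ref{lem:prime}, all faces have length five.
The graph $G$ is not cubic, since it would then be the dodecahedron, whose excess is four.
So either $G=C_5$, or $G$ has a long edge.
In the latter case, the two faces at this edge give two common neighbors of its ends.
They form a $4$-cycle with the ends, which is separating since $G$ has no $4$-face.
In both cases $\mu(G)\le0$.
\end{proof}

\section{Discussion}
\label{sec:discussion}
We made no effort to optimize the constants.
The algorithm never carries out reductions or splits; they serve only to prove its correctness.
Recognizing them involves the independence number itself.
For this reason, our argument does not replace the procedure in~\cite{DM} that outputs an independent set, or the kernel of~\cite{DV}.
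Can these also be obtained without precoloring extension?

Our reductions use that all vertices have equal weight.
They therefore do not address the conjectures on the fractional chromatic number posed in~\cite{DM}.

\end{document}
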